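\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}{\medskip\noindent{\bf Definition:} }

\title{A short proof of the geodesic separation theorem\\ for Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\narrower
\noindent{\bf Abstract:} Hong and McCullough proved that every limit
point of a finitely generated Fuchsian group, other than a parabolic
fixed point, is a geodesic separation point: each small interval about
it, or else the complementary interval, has translates that shrink down
to the point. We give a short proof by compactness. It needs no
induction on subgroups, no recurrence theorem for simple geodesics, and
no classification of the complementary regions of a lamination.

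}

\bigskip
\noindent{\footnotesize AMS(MOS) Subject Classification: Primary 20H10;
Secondary 30F35, 57M50}

\section{Introduction}

A Fuchsian group $\Gamma$ acts both on the Poincar\'e disc $B^2$ and on
the circle $S^1$ that bounds it, and many geometric properties of a
limit point can be recognized from the action on the circle alone. The
classical instance is that of a {\it conical} limit point, one which is
approached by points of an orbit that stay a bounded distance from a
geodesic ray; see \cite{B-M}. Aebischer, Hong and McCullough
\cite{A-H-M} proposed to compare limit points by asking which of their
neighborhoods the group is able to shrink.

\defn An open set $U\subseteq S^1$ {\it can be concentrated} at $p$ if
each neighborhood of $p$ contains a translate $\gamma U$,
$\gamma\in\Gamma$, with $p\in\gamma U$.
\medskip

\noindent A strong form of this condition, concentration with control,
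detects the endpoints of recurrent geodesics \cite{A-H-M}, and has been
carried over to hyperbolic groups in \cite{J-K-L-O}. A weak form is the
subject of \cite{M}, and two-generator Schottky groups are examined in
\cite{H-K}. The form that matches conical limit points was found by Hong
and McCullough~\cite{H-M}.

\defn A limit point $p$ is a {\it geodesic separation point} if,
whenever $U$ is a sufficiently small open arc containing $p$, at least
one of $U$ and $S^1-\overline U$ can be concentrated at~$p$.
\medskip

\noindent Their main result \cite[theorem 3.2]{H-M} is that when
$\Gamma$ is finitely generated, each limit point is a parabolic fixed
point or a geodesic separation point. They also show that one can
dispense neither with the complementary arc nor with finite generation
\cite[theorem 4.3 and proposition 5.1]{H-M}.

Our aim is to give a simpler proof of this result, which is
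theorem~\ref{main} below. The original proof, the only one known to us,
examines one offending arc at a time. It passes to a torsionfree
subgroup, and then to smaller subgroups by an induction on the area and
genus of the Nielsen core. It depends on a separate theorem, that
bounded simple rays end at controlled concentration points, and on the
classification of the complementary regions of a lamination
\cite[lemma 4.4]{C-B}, extended to allow cusps. All of this can be
avoided by considering a whole sequence of offending arcs at once. Let
$\lambda_k$ be the geodesics that join their endpoints, and let $\alpha$
be a ray ending at $p$. The argument runs as follows.
\begin{enumerate}
\item The geodesics which are simultaneous limits of translates of
$\alpha$ and of translates of the $\lambda_k$ form a lamination. It
stays out of the cusps (lemma~\ref{cusp}) and has no closed leaf
(lemma~\ref{axis}).
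\item A geodesic or ray that comes very near such a lamination without
meeting it must keep following a leaf in one direction or the other
(lemma~\ref{trap}).
\item Applied first to one of the $\lambda_k$ and then to $\alpha$, this
fact produces a leaf that ends at $p$. Such a leaf crosses almost all of
the $\lambda_k$, and that is a contradiction.
\end{enumerate}

Two ideas are taken from \cite{H-M}: to obtain a lamination as a limit
at crossing points, and to force crossings by winding around a cusp or a
closed leaf. Lemma~\ref{trap} is well known in substance, as a
consequence of the description of complementary regions by polygons and
crowns in \cite{C-B}; a recent use of crowns to similar effect occurs in
\cite{G-T}. Here it is proved directly.

Our reference for hyperbolic geometry is \cite{B}. Fuchsian groups may
be elementary and may have torsion. We write $d$ for hyperbolic distance
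and $xy$ for the unoriented geodesic with endpoints $x$ and $y$.
Geodesics converge when their endpoints do, so those that meet a given
compact set form a compact family. Two geodesics {\it cross} if their
endpoints are linked, and a geodesic crosses a ray if the two ends of
the ray lie strictly on opposite sides of it. Both conditions are open.
A subset of $B^2$ is {\it cocompact} if it is covered by the translates
of a compact set. The {\it Nielsen hull} is the convex hull of the limit
set. Statements in \cite{H-M} are numbered as in its arXiv version.

\section{Limit geodesics and geodesic laminations}

In this section $\Gamma$ is any Fuchsian group. We first restate
concentration in terms of geodesics, and then prove the one fact about
laminations that will be needed. Fix a ray $\alpha$ from a point
$o\in B^2$ to a point $p\in S^1$.

\defn A geodesic is {\it persistent} if it has translates that cross
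$\alpha$ and whose distances from $o$ tend to infinity. A geodesic $xy$
is a {\it limit geodesic} if $\gamma_no\to x$ and $\gamma_np\to y$ for
some sequence $\gamma_n\in\Gamma$.
\medskip

\noindent Both properties are invariant under $\Gamma$.

\begin{lemma}\label{basic}
Let $\lambda$ be a geodesic, and let $L$ be the closure of the set of
its translates.
\begin{enumerate}
\item[\rm(a)] If $\lambda$ is persistent and joins the endpoints of an
open arc $U$, then $U$ or $S^1-\overline U$ can be concentrated at $p$.
\item[\rm(b)] If $\lambda$ crosses a limit geodesic, then $\lambda$ is
persistent.
\item[\rm(c)] If $\lambda$ is not persistent, then the members of $L$
that cross $\alpha$ all pass within some fixed distance of $o$. In
particular, no member of $L$ is persistent.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the translates in the definition cut off arcs about $p$ whose
visual size from $o$ tends to $0$, and each of these arcs is a translate
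of $U$ or of $S^1-\overline U$. In (b), let $\gamma_n$ be as in the
definition of the limit geodesic $xy$. Then $\lambda$ crosses
$\gamma_n\alpha$ for large $n$, and $d(\gamma_no,\lambda)\to\infty$
because $x$ is not an endpoint of $\lambda$. Now apply $\gamma_n^{-1}$.
Part (c) holds because it is an open condition to cross $\alpha$ while
lying at more than a given distance from~$o$.
\end{proof}

By a {\it lamination} we mean a nonempty, closed, $\Gamma$-invariant set
$M$ of pairwise disjoint geodesics, called leaves. Their union $|M|$ is
closed in $B^2$.

\begin{lemma}\label{trap}
Let $M$ be a lamination such that $|M|$ is cocompact and no leaf is the
axis of a hyperbolic element of $\Gamma$. Then some $\epsilon>0$ has the
following property. Suppose that $\sigma$ is a geodesic or ray disjoint
from $|M|$, that $z\in\sigma$, and that a leaf $\ell$ nearest to $z$
satisfies $d(z,\ell)<\epsilon$. Then one of the two parts into which $z$
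divides $\sigma$ stays within distance $1$ of~$\ell$.
\end{lemma}

\begin{proof}
Consider the triangle spanned by a geodesic $\ell$ and a point $e$ at
distance $1$ from $\ell$. All such triangles are congruent, so there is
a fixed $\delta\in(0,1)$ for which the triangle contains an open disc of
radius $\delta$, tangent to $\ell$ at the foot of the perpendicular from
$e$. For each leaf $\ell$ put
$$X_\ell=\{\,w\in B^2: d(w,\ell)=d(w,|M|)=\delta\,\}.$$

A compact set meets only finitely many of the $X_\ell$. Otherwise there
are distinct leaves $\ell_n\to\ell$ and points $w_n\in X_{\ell_n}$
converging to a point $w\in X_\ell$. For large $n$, the leaf $\ell_n$ is
disjoint from $\ell$ and meets the ray from $w$ perpendicular to $\ell$.
Since $w\in X_\ell$, it does so beyond $\ell$. Thus $\ell$ separates
$\ell_n$ from $w$, and for large $n$ from $w_n$ as well. This is
impossible, since $\ell_n$ is a leaf nearest to $w_n$.

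Choose a compact set $K$ whose translates cover all the $X_\ell$, and
let $\ell_1,\dots,\ell_N$ be the leaves for which $X_{\ell_i}$ meets
$K$. If $X_\ell$ meets $\gamma K$, then $\ell=\gamma\ell_i$ for some
$i$. Leaves are not axes, so their stabilizers are finite, and for a
given $\ell$ there are only finitely many such $\gamma$. Hence each
$X_\ell$ is bounded. Each nonempty one is a translate of some
$X_{\ell_i}$, so their diameters have a common bound~$D$.

Choose $\epsilon\in(0,1)$ so that a segment of length at most $D+2$,
whose ends lie at distance $1$ from a geodesic and on the same side of
it, stays at least $\epsilon$ from that geodesic. This can be done
because such a segment misses the geodesic, and these configurations
form a compact family up to isometry.

Now suppose that both parts of $\sigma$ reach distance $1$ from $\ell$,
at points $e$ and $e'$. The union of $\ell$, $\sigma$, and the
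perpendicular from $z$ to $\ell$ is connected and misses every other
leaf, so its convex hull also misses every other leaf. The disc of
radius $\delta$ in the triangle spanned by $\ell$ and $e$ is therefore
disjoint from $|M|$, and its center is a point of $X_\ell$ within
distance $1$ of $e$. The same holds for $e'$. So $d(e,e')\le D+2$, and
hence $d(z,\ell)\ge\epsilon$, contrary to hypothesis.
\end{proof}

\section{Geodesic separation points}

We begin with the easy half of the comparison with conical limit points,
proposition~\ref{parabolic}, and then prove the main theorem. The
proposition is a special case of \cite[proposition 3.1]{H-M}, and as
there it is proved by using an axis. The proof of theorem~\ref{main}
does not depend on it.

When dealing with a parabolic fixed point we use the upper half-plane,
normalized so that the point is $\infty$ and $\Gamma$ contains
$z\mapsto z+1$. The height of a point is its imaginary part. Heights are
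bounded on each orbit, since otherwise conjugates of $z\mapsto z+1$
would move a point of the orbit by arbitrarily small positive distances.

\begin{proposition}\label{parabolic}
No parabolic fixed point of a Fuchsian group is a geodesic separation
point.
\end{proposition}

\begin{proof}
Normalize as above, and write $h(z)=z+1$. It suffices to find geodesics
$uv$, with $u\to-\infty$ and $v\to+\infty$, each of which has a bound on
the heights reached by its translates. If $\Gamma$ fixes $\infty$, it
consists of translations and any such geodesics will do. Otherwise take
$g\in\Gamma$ with $g(\infty)\neq\infty$. For large $n$ the element
$h^ngh^n$ is hyperbolic, with fixed points near $g^{-1}(\infty)-n$ and
$g(\infty)+n$. Its axis lies within a bounded distance of an orbit, so
has the required property.
\end{proof}

Finite generation will enter only through the following standard fact
\cite[chapter 10]{B}. {\it If $\Gamma$ is finitely generated and has at
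least two limit points, then its parabolic fixed points fall into
finitely many orbits. If an open horodisc is chosen at one point of each
orbit, then the part of the Nielsen hull outside the translates of these
horodiscs is cocompact.}

\begin{theorem}[Hong and McCullough]\label{main}
Let $p$ be a limit point of a finitely generated Fuchsian group
$\Gamma$. If $p$ is not a parabolic fixed point, then it is a geodesic
separation point.
\end{theorem}

\begin{proof}
Since $p$ is not parabolic, it is not the only limit point. Take $o$ in
the Nielsen hull, so that the ray $\alpha$ from $o$ to $p$ lies in the
hull.

Suppose that $p$ is not a geodesic separation point. By
lemma~\ref{basic}(a), there are geodesics $\lambda_k$, none of them
persistent, whose endpoints tend to $p$ from opposite sides. We may
assume that each $\lambda_k$ crosses $\alpha$, at a point $z_k$. By
lemma~\ref{basic}(b),
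\begin{equation}\label{nocross}
\text{no translate of any $\lambda_k$ crosses a limit geodesic.}
\end{equation}
A geodesic that ends at $p$ crosses $\lambda_k$ for large $k$, so
\begin{equation}\label{noend}
\text{no limit geodesic ends at $p$ or at a translate of $p$.}
\end{equation}
The cusps are dealt with by the next lemma.

\begin{lemma}\label{cusp}
At each parabolic fixed point there is an open horodisc that misses
either all translates of $\alpha$ or all translates of all the
$\lambda_k$.
\end{lemma}

\begin{proof}
Normalize as above. If heights are bounded on the translates of
$\alpha$, we are done, so suppose that rays $\gamma_n\alpha$ reach
heights tending to infinity. Since $\gamma_np\ne\infty$, we may compose
with integer translations and pass to a subsequence so that
$\gamma_np\to b\in[0,1]$. The points $o_n=\gamma_no$ have bounded
height, so $|\operatorname{Re}o_n|\to\infty$. Thus the vertical lines
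over the points of $b+{\bf Z}$ are limit geodesics.

A nonvertical geodesic that rises above height $1/2$ crosses one of
these lines, so it is persistent. A vertical geodesic has an integer
translate whose real part is within $1$ of
$\frac12\operatorname{Re}o_n$. This translate crosses $\gamma_n\alpha$
for large $n$, and its distance from $o_n$ tends to infinity, so
vertical geodesics are persistent too. Hence no translate of any
$\lambda_k$ rises above height $1/2$.
\end{proof}

Choose such a horodisc for each orbit of parabolic fixed points, and let
$C$ be the cocompact set obtained by removing their translates from the
Nielsen hull. Let $Z$ be the set of geodesics $xy$ such that, for $k$ in
some subsequence and suitable $g_k\in\Gamma$,
\begin{equation}\label{Z}
g_ko\to x,\qquad g_kp\to y,\qquad g_k\lambda_k\to xy.
\end{equation}
The set $Z$ is invariant, and is closed by a diagonal argument. Its
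members are limit geodesics. By (\ref{nocross}) and the openness of
crossing, they cross no limit geodesic, so they are pairwise disjoint.
They lie in $C$, because an open horodisc that meets $xy$ meets both
$g_k\alpha$ and $g_k\lambda_k$ for large~$k$.

To see that $Z$ is nonempty, observe that $z_k\in C$ by
lemma~\ref{cusp}. On a subsequence, then, suitable translates $g_kz_k$
converge to a point $z\in B^2$. Since $d(o,z_k)\to\infty$, on a further
subsequence the rays $g_k\alpha$ converge to a limit geodesic through
$z$, and the $g_k\lambda_k$ converge to a geodesic through $z$. These
two do not cross, by (\ref{nocross}), so they are equal. Thus $Z$ is a
lamination and $|Z|$ is cocompact.

\begin{lemma}\label{axis}
No leaf of $Z$ is the axis of a hyperbolic element of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that the leaf $c=xy$ is an axis, and take $g_k$ as in (\ref{Z}).
Use the upper half-plane with $x=0$ and $y=\infty$, so that $\Gamma$
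contains a dilation $h(z)=\kappa z$ with $\kappa>1$. Put $o_k=g_ko$ and
$p_k=g_kp$. Then $o_k\to0$ and $p_k\to\infty$, while
$p_k\notin\{0,\infty\}$ by (\ref{noend}). By (\ref{nocross}),
$g_k\lambda_k$ does not cross $c$. Passing to a subsequence and using
symmetry, we may assume that its endpoints satisfy
$0\le u_k<v_k\le\infty$. Note that $u_k\to0$ and $v_k\to\infty$.

Choose integers $i_k$ and $j_k$ so that $h^{i_k}o_k$ and $h^{j_k}p_k$
have moduli in $[1,\kappa]$, and pass to a subsequence on which these
converge. Since $|p_k|/|o_k|\to\infty$, we have
$$(h^{i_k}o_k,\;h^{i_k}p_k)\to(a,\infty),\qquad
  (h^{j_k}o_k,\;h^{j_k}p_k)\to(0,b)$$
with $a$ and $b$ finite and nonzero. Clearly $b$ is real. The elements
$h^{i_k}g_k$ send $p$ to finite points tending to $\infty$, so none of
them is repeated infinitely often, and by discreteness $a$ is real too.
It follows that $d(o_k,c)\to\infty$, and that the geodesics from $a$ to
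$\infty$ and from $0$ to $b$ are limit geodesics.

For large $k$, the numbers $\operatorname{Re}o_k$ and $p_k$ have the
signs of $a$ and $b$ respectively, and both $|a|$ and $|b|$ lie strictly
between $u_k$ and $v_k$. So (\ref{nocross}) gives
$$a>0\ \Longrightarrow\ v_k=\infty,\qquad\qquad
  b>0\ \Longrightarrow\ u_k=0.$$
If $a$ and $b$ are both negative, then $g_k\alpha$ lies strictly to the
left of $c$. If both are positive, then $g_k\alpha$ lies strictly to the
right of $c$, and $g_k\lambda_k=c$. In either case $g_k\alpha$ misses
$g_k\lambda_k$, which is false. So the signs are opposite. Then $c$
crosses $g_k\alpha$, and since $d(o_k,c)\to\infty$, $c$ is persistent.
But $g_k\lambda_k$ shares an endpoint with $c$, so its images under
powers of $h$ accumulate on $c$. This contradicts lemma~\ref{basic}(c).
\end{proof}

We can now apply lemma~\ref{trap} to $Z$. By (\ref{Z}), some translate
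$\lambda$ of some $\lambda_k$ comes within $\epsilon$ of $|Z|$. By
(\ref{nocross}), $\lambda$ is a leaf or is disjoint from $|Z|$, and in
the second case the lemma shows that a ray of $\lambda$ stays within
distance $1$ of a leaf. Either way, $\lambda$ shares an endpoint with a
leaf $\ell$. Take points of $\ell$ tending to that endpoint, and move
them into a fixed compact set by elements $\gamma_n\in\Gamma$. On a
subsequence $\gamma_n\ell$ converges to a leaf, and $\gamma_n\lambda$
has the same limit because $\lambda$ and $\ell$ are asymptotic. Hence
the set $M$ of leaves of $Z$ that lie in the closure of the set of
translates of $\lambda$ is nonempty. It is a lamination, and it too
satisfies the hypotheses of lemma~\ref{trap}.

By (\ref{noend}), no leaf of $M$ ends at $p$. Consequently,
\begin{equation}\label{far}
\begin{gathered}
\text{leaves of $M$ that meet a fixed compact set cannot come}\\
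\text{within distance $1$ of points of $\alpha$ tending to $p$,}
\end{gathered}
\end{equation}
for a subsequence of them would converge to a leaf ending at $p$. By
lemma~\ref{basic}(c), the leaves of $M$ that meet $\alpha$ all pass
within a fixed distance of $o$. So (\ref{far}) shows that some subray
$\sigma$ of $\alpha$ is disjoint from $|M|$.

On the other hand, the leaves of $M$ are limit geodesics, so there are
points $y_n\in\sigma$ with $y_n\to p$ and $d(y_n,|M|)\to0$. Let $\ell_n$
be a leaf of $M$ nearest to $y_n$. The part of $\sigma$ beyond $y_n$
cannot stay within distance $1$ of $\ell_n$, since $\ell_n$ does not end
at $p$. By lemma~\ref{trap}, for large $n$ the other part does. Then
$\ell_n$ passes within distance $1$ both of $y_n$ and of the initial
point of $\sigma$. This contradicts (\ref{far}) and proves
theorem~\ref{main}.
\end{proof}

\begin{corollary}
For a finitely generated Fuchsian group, the geodesic separation points
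are exactly the conical limit points.
\end{corollary}

\begin{proof}
By \cite{B-M}, a limit point of such a group is conical if and only if
it is not a parabolic fixed point. Apply proposition~\ref{parabolic} and
theorem~\ref{main}.
\end{proof}

\section{Infinitely generated groups}

The proof shows where finite generation is used: it serves only to keep
the points $z_k$ and the leaves of $Z$ in a cocompact set. In the
infinitely generated counterexample of \cite[\S5]{H-M}, the $\lambda_k$
project to closed geodesics that leave every compact subset of the
surface, and $Z$ is empty. When the ray itself is bounded in the
quotient, this cannot happen.

\begin{proposition}
Let $\Gamma$ be any Fuchsian group, and let $\alpha$ be a ray whose
image in $B^2/\Gamma$ lies in a compact set. Then the endpoint of
$\alpha$ is a geodesic separation point.
\end{proposition}

\begin{proof}
The endpoint is a limit point, since $\alpha$ stays within a bounded
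distance of an orbit. Repeat the proof of theorem~\ref{main} with this
ray, omitting lemma~\ref{cusp} and taking for $C$ the closure of the
union of the translates of $\alpha$. This set is cocompact, and it
contains the $z_k$ and all limit geodesics.
\end{proof}

\begin{thebibliography}{J-K-L-O}

\bibitem[A-H-M]{A-H-M} B. Aebischer, S. Hong and D. McCullough,
Recurrent geodesics and controlled concentration points, {\it Duke Math.
J.} 75 (1994), 759--774.

\bibitem[B]{B} A. F. Beardon, {\it The Geometry of Discrete Groups},
Graduate Texts in Mathematics 91, Springer-Verlag, New York, 1983.

\bibitem[B-M]{B-M} A. F. Beardon and B. Maskit, Limit points of Kleinian
groups and finite sided fundamental polyhedra, {\it Acta Math.} 132
(1974), 1--12.

\bibitem[C-B]{C-B} A. J. Casson and S. A. Bleiler, {\it Automorphisms of
Surfaces after Nielsen and Thurston}, London Math. Soc. Student Texts 9,
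Cambridge University Press, 1988.

\bibitem[G-T]{G-T} P.-A. Guih\'eneuf and F. A. Tal, Bounded deviations
in higher genus II: minimal laminations, arXiv:2511.14226.

\bibitem[H-K]{H-K} S. Hong and H.-D. Kim, Topological characterizations
of certain limit points for M\"obius groups, {\it Bull. Korean Math.
Soc.} 38 (2001).

\bibitem[H-M]{H-M} S. Hong and D. McCullough, Concentration points for
Fuchsian groups, {\it Topology Appl.} 105 (2000), 285--303;
arXiv:math/9806122.

\bibitem[J-K-L-O]{J-K-L-O} W. Jeon, I. Kapovich, C. Leininger and
K. Ohshika, Conical limit points and the Cannon--Thurston map, {\it
Conform. Geom. Dyn.} 20 (2016), 58--80.

\bibitem[M]{M} D. McCullough, Weak concentration points for M\"obius
groups, {\it Illinois J. Math.} 38 (1994), no.~4.

\end{thebibliography}

\end{document}
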